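\documentclass[a4paper,12pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{mainthm}{Theorem}
\newtheorem{problem}[mainthm]{Problem}

\numberwithin{equation}{section}

\newcommand{\kk}{\Bbbk}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\SL}{{\rm SL}}
\newcommand{\mm}{\mathfrak m}
\newcommand{\pd}{\partial}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Hom}{Hom}

\title[The L'vov-Kaplansky problem in Cartan type]{The L'vov-Kaplansky problem for Lie algebras of Cartan type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the simple Lie algebras of Cartan type, over a field of characteristic $0$, in which the image of every multilinear Lie polynomial is a vector space. They are $W_1$, the Hamiltonian algebras, and the contact algebras. The property fails for $W_n$ with $n\geq 2$ and for $S_n$ with $n\geq 3$.
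\end{abstract}

\maketitle

\section{Introduction}

Let $L$ be a Lie algebra over a field $\kk$. A \emph{Lie polynomial} is an element $f(x_1,\ldots,x_m)$ of a free Lie algebra. It is \emph{multilinear} if each variable occurs exactly once in each of its monomials. Its \emph{image} in $L$ is
$$f(L)=\{f(a_1,\ldots,a_m)\mid a_1,\ldots,a_m\in L\}.$$
For multilinear $f$, the span of $f(L)$ is an ideal by the Leibniz rule. So if $L$ is simple, then $f(L)$ is a vector space precisely when it equals $\{0\}$ or $L$.

For multilinear associative polynomials on matrix algebras, the assertion that the image is a vector space is the L'vov-Kaplansky conjecture. Over $\C$ it is known for $2\times2$ matrices \cite{KBMR} and for matrices that are large relative to the degree \cite{Vi3}; see also the survey \cite{KBMRY}. Kanel-Belov, Kunyavski\u{\i}, and Plotkin \cite{KBKP} asked the corresponding question for Chevalley Lie algebras. Results in degree at most four were obtained in \cite{Sp,AEV}, and a dominance theorem in \cite{BGKP}.

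Bandman, Garion, and Kunyavski\u{\i} \cite[Section 7]{BGK} proposed extending the study of polynomial maps to infinite-dimensional simple Lie algebras and to algebras of Cartan type. This case is also recorded as open in \cite{KKMP}. In characteristic $0$ there are four Cartan series: the algebra $W_n$ of polynomial vector fields in $n$ variables, and the algebras $S_n$, $H_{2n}$, $K_{2n+1}$ of divergence-free, Hamiltonian, and contact fields. Since $S_2=H_2$, we take $n\geq3$ for $S_n$.

\begin{problem}\label{problem}
For which simple Lie algebras of Cartan type is the image of every multilinear Lie polynomial a vector space?
\end{problem}

The bracket $[x_1,x_2]$, singled out in \cite[Question 7.7]{BGK}, is surjective in all four series; see the introduction of \cite{DKR}. We know of no earlier result for general multilinear polynomials on these algebras. The nearest associative statement is the theorem of Vitas \cite{Vi1} that nonzero multilinear polynomials are surjective on Weyl algebras. We solve Problem \ref{problem} completely in characteristic $0$.

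\begin{mainthm}\label{main}
Let $\kk$ be a field of characteristic $0$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $L$ is $W_1$, $H_{2n}$, or $K_{2n+1}$, then the image of every multilinear Lie polynomial in $L$ is $\{0\}$ or $L$.
\item If $L$ is $W_n$ with $n\geq2$, or $S_n$ with $n\geq3$, then there is a multilinear Lie polynomial with rational coefficients whose image in $L$ is not a vector space.
\end{enumerate}
Both statements also hold for the corresponding algebras of formal vector fields.
\end{mainthm}

The polynomials in (b) must depend on $n$: a nonzero multilinear Lie polynomial of degree $m$ is surjective on $W_n$ for $n\geq m-1$, and on $S_n$ for $n\geq m$ (Theorem \ref{low}). We also obtain finite-dimensional counterexamples in large positive characteristic (Theorem \ref{modular}).

Let us outline the proof. For (a), we fix all arguments but one at homogeneous elements and solve the resulting linear equation. The same device is used for matrices in \cite{DK,Vi2}. In our setting, arguments of least possible total degree yield an operator commuting with the negative part of $L$, and such an operator is surjective.

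For (b), we find a polynomial all of whose values have the form
\begin{equation}\label{form}
X=\sum_{j}X^j\pd_j,\qquad X^j=\sum_l\Pi^{lj}\pd_lg,\qquad \Pi^{lj}=-\Pi^{jl}.
\end{equation}
The linear part of such a field at a zero cannot be arbitrary. The difficulty is to produce \eqref{form} using brackets alone. For $W_n$ this follows from a theorem of Razmyslov \cite{Ra}, which expresses multiplication by certain functions through brackets. Multiplication by a nonconstant function does not preserve $S_n$, so there we need a substitute. We express by brackets a function multiple of the \emph{bivector} $y\wedge y'$, and take a divergence only at the end.

Section \ref{key sec} is devoted to this substitute. In Section \ref{main sec} we prove Theorem \ref{main} and the two supplementary results.

\section{Key Proposition}\label{key sec}

Let $A=\kk[t_1,\ldots,t_n]$ and $\pd_i=\pd/\pd t_i$, so that $W_n=\bigoplus_iA\pd_i$. We write $u^i$ for the components of a field $u$, and $\dv u=\sum_i\pd_iu^i$. In this section $n\geq3$ and
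$$L=S_n=\{u\in W_n\mid \dv u=0\}.$$
All Lie polynomials will have rational coefficients. An identity between multilinear operations defined over $\Q$ can be tested on a rational basis, so we may and do assume that $\kk=\C$.

We have $L=\bigoplus_{j\geq-1}L_j$, where the components of fields in $L_j$ are forms of degree $j+1$. Put $V=L_{-1}$, and let $u(0)\in V$ be the value of $u$ at the origin. Translations and the group $\SL_n$ act on $L$ by automorphisms. We call an operation \emph{nonzero} if it does not vanish identically on $L$. By translation, a nonzero Lie polynomial has a value that does not vanish at the origin.

A \emph{Lie bivector} is a finite sum $\sum_ku_k\wedge v_k$, where for each $k$ the elements $u_k,v_k$ are multilinear Lie polynomials in complementary subsets of one fixed set of variables. It is evaluated pointwise, so its values lie in $A\otimes\Lambda^2V$. Permuting variables, taking rational linear combinations, and substituting multilinear Lie polynomials in new variables all produce Lie bivectors.

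A \emph{column} of a multilinear operation is a set of $n$ variables $y_1,\ldots,y_n$ in which it is alternating. We regard a column as a single argument
$$c=y_1\wedge\cdots\wedge y_n\in\mathcal C=\Lambda^n_{\kk}L.$$
Define $\lambda\colon\mathcal C\to A$ by $\lambda(c)=\det(y_i^j)$, and put
$$c_0=\pd_1\wedge\cdots\wedge\pd_n,\qquad Z=\{c\in\mathcal C\mid\lambda(c)(0)=0\}.$$
Then $\mathcal C=\kk c_0\oplus Z$, and $Z$ is spanned by wedges of homogeneous fields that do not all belong to $V$. The algebra $L$ acts on $\mathcal C$ by the Leibniz rule. Since its elements are divergence-free,
\begin{equation}\label{lambda}
\lambda(y\cdot c)=y(\lambda(c))\qquad(y\in L,\ c\in\mathcal C).
\end{equation}

Consider a nonzero operation $F(c_1,\ldots,c_N;x)$ with $N$ distinguished disjoint columns, where $x$ stands for all remaining variables. Its \emph{depth} is the largest $d$ such that $F(c_1,\ldots,c_N;x)(0)\neq0$ for some arguments with $d$ of the $c_i$ in $Z$. To \emph{alternate a pair} of columns is to subtract the operation obtained by interchanging them.

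Lemmas \ref{many} and \ref{symmetric} provide polynomials whose depth is much smaller than their number of columns. In Lemmas \ref{triple} and \ref{factor} we combine three copies of such a polynomial and use up all the depth by alternating pairs. The remaining columns then enter only through $\lambda$. The count of degrees in an alternating set, used in the first lemma, is a technique of Razmyslov \cite{Ra,Ra2}.

\begin{lemma}\label{many}
For every $\mu>0$ there is a nonzero multilinear Lie polynomial with $N$ columns and depth $d$, where $N>\mu(d+1)$.
\end{lemma}

\begin{proof}
Let $U=L_{-1}\oplus\cdots\oplus L_k$ and $r=\dim U$. Choose a basis of $U^*$ consisting of functionals
$$\varphi_s(u)=(\pd^{\alpha_s}u^{i_s})(0)\qquad(s=1,\ldots,r),$$
and let $b_1,\ldots,b_r$ be the dual basis of $U$. Then $b_s$ is homogeneous of degree $|\alpha_s|-1$. Put $M=\sum_s|\alpha_s|$. All $L_j$ are nonzero and finite-dimensional, so $M/r\to\infty$ as $k\to\infty$.

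Take variables $u_0$ and $x_s,w_s,h_s$ for $1\leq s\leq r$. Take also $M$ variables $y_1,\ldots,y_M$, divided into batches of sizes $|\alpha_1|,\ldots,|\alpha_r|$. Let $v_s$ be obtained from $x_s$ by applying $\ad y$ for each $y$ in the $s$-th batch. Define
$$u_s=[h_s,[[v_s,w_s],u_{s-1}]]\qquad(s=1,\ldots,r),$$
and let $G$ be the alternating sum of $u_r$ over all permutations of $x_1,\ldots,x_r$.

We first evaluate $G$. Put $x_s=b_s$, and substitute coordinate fields for the $y$'s so that the $s$-th batch acts as $\pd^{\alpha_s}$. Put $u_0=e=\pd_1+\cdots+\pd_n$. For each $s$, write $i=i_s$, choose $j\neq i$, and put
$$w_s=t_i^2\pd_j\in L_1,\qquad h_s=t_je-t_i\pd_i\in L_0.$$
For a constant field $v$, a direct computation gives
$$[h_s,[[v,w_s],e]]=2v^{i_s}e.$$
In the term belonging to a permutation $\sigma$ we have $v_s=\pd^{\alpha_s}b_{\sigma(s)}$. This term vanishes unless $\deg b_{\sigma(s)}\geq\deg b_s$ for all $s$. In that case all these inequalities are equalities, every $v_s$ is constant, and $v_s^{i_s}=\varphi_s(b_{\sigma(s)})$. Only the identity permutation contributes, and the value of $G$ is $2^re$.

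Next, take any homogeneous arguments for which $G$ does not vanish at the origin. Their degrees add up to $-1$. The $x_s$ are linearly independent, so their degrees add up to at least $\sum_s\deg b_s=M-r$. The degrees of $u_0$ and of the $w_s,h_s$ add up to at least $-2r-1$. Therefore
\begin{equation}\label{budget}
\sum_{l=1}^M(\deg y_l+1)\leq3r.
\end{equation}

It remains to arrange most of the $y$'s into columns. Fixing $x_s=b_s$ in $G$ and evaluating at the origin gives a nonzero linear map
$$T\colon V^{\otimes M}\to\Hom(V\otimes L_1^{\otimes r}\otimes L_0^{\otimes r},V).$$
It is $\SL_n$-equivariant because $\SL_n$ acts trivially on $\Lambda^rU$. Let $\omega_l\in V^{\otimes l}$ be the alternation of $\pd_1\otimes\cdots\otimes\pd_l$. By Schur-Weyl duality, the $\SL_n$-module $V^{\otimes M}$ is generated by the tensors
$$\omega_{l_1}\otimes\cdots\otimes\omega_{l_a}\qquad(1\leq l_i\leq n,\ l_1+\cdots+l_a=M)$$
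and their images under permutations of the $M$ factors. So $T$ is nonzero on one of these. That tensor is an eigenvector of $\diag(1,0,\ldots,0,-1)\in{\rm sl}_n$, and its eigenvalue is the number of $l_i$ smaller than $n$. On the target of $T$ all eigenvalues are at most $1+3r+2r+1$. Hence the number $N$ of $l_i$ equal to $n$ satisfies
$$nN\geq M-(n-1)(5r+2).$$
Alternating $G$ over the corresponding $N$ sets of $y$'s gives a nonzero polynomial with $N$ columns. Its depth is at most $3r$ by \eqref{budget}. Since $N/(3r+1)\to\infty$, any sufficiently large $k$ will do.
\end{proof}

\begin{lemma}\label{symmetric}
The polynomial in Lemma \ref{many} can be chosen to be symmetric in its $N$ columns, as an operation on $L$.
\end{lemma}

\begin{proof}
Start with a polynomial having $N_0$ columns and depth $d_0$, where $N_0>(\mu+2)(d_0+1)$. Alternate as many disjoint pairs of columns as possible, subject to the result being nonzero. Let $j$ be the number of pairs.

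The result is nonzero at the origin for some arguments in which every column is $c_0$ or lies in $Z$. No alternated pair can be $(c_0,c_0)$, so $j\leq d_0$. By maximality, the result is symmetric in the other $N=N_0-2j$ columns. We keep only these as distinguished columns. The new depth $d$ is at most $d_0$, and $N>\mu(d+1)$.
\end{proof}

Fix a symmetric polynomial $F$ given by Lemma \ref{symmetric} for $\mu=n+3$. Abbreviate $F(c,\ldots,c;x)$ to $F(c;x)$. For fixed $x$, the map $z\mapsto F(c_0+z;x)(0)$ is a polynomial on $Z$ of degree at most $d$. Its part of degree $d$ is
$$\phi(z;x)=\binom Nd F(\underbrace{z,\ldots,z}_{d},c_0,\ldots,c_0;x)(0).$$
By polarization, $\phi$ is not identically zero. Define a linear map $\eta\colon Z\to V^*$ by
$$\langle\eta(z),v\rangle=v(\lambda(z))(0).$$
It is $\SL_n$-equivariant. It is also surjective, since $\lambda(y\wedge\pd_2\wedge\cdots\wedge\pd_n)=y^1$ is an arbitrary linear form as $y$ runs over $L_0$.

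Let $v\in V$ and $c=c_0+z$. By \eqref{lambda}, $v\cdot c=\langle\eta(z),v\rangle c_0+z_v$, where $z_v\in Z$ is linear in $z$. Expand $[v,F(c;x)](0)$ by the Leibniz rule. The terms in which $v$ acts on $x$, and the terms containing $z_v$, have degree at most $d$ in $z$. Since $N\binom{N-1}d=(N-d)\binom Nd$, we obtain
\begin{equation}\label{derivative}
[v,F(c_0+z;x)](0)\equiv(N-d)\langle\eta(z),v\rangle\phi(z;x)
\end{equation}
modulo terms of degree at most $d$. The values of $F$ are divergence-free, so taking the trace in $v$ gives
\begin{equation}\label{transverse}
\langle\eta(z),\phi(z;x)\rangle=0.
\end{equation}
Finally, put
$$B(z,z';x)=\langle\eta(z'),\phi(z;x)\rangle\phi(z';x)-\langle\eta(z),\phi(z';x)\rangle\phi(z;x).$$

\begin{lemma}\label{triple}
There are $z,z'\in Z$ and arguments $x,x'$ such that
$$B(z,z';x)\wedge\phi(z+z';x')\neq0.$$
\end{lemma}

\begin{proof}
Homogeneous fields of large degree affect neither $\phi$ nor $\eta$. We may therefore replace $Z$ by a finite-dimensional quotient $\SL_n$-module.

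Suppose that the expression always vanishes. Fix $x$ with $\phi(\,\cdot\,;x)\neq0$, and write $\phi(z;x)=a(z)v(z)$. Here $a$ is a scalar polynomial, and the components of $v$ are forms of some degree $e$ without a common factor. By \eqref{transverse}, $\langle\eta(z),v(z)\rangle=0$. As $\eta$ is surjective, $v$ does not have constant direction. Hence for generic $z,z'$ the vectors $v(z),v(z')$ are linearly independent, and the scalars
$$\alpha=\langle\eta(z'),v(z)\rangle,\qquad\beta=\langle\eta(z),v(z')\rangle$$
are nonzero. We have
$$B(z,z';x)=a(z)a(z')\big(\alpha v(z')-\beta v(z)\big).$$
So for generic $z,z'$, every $\phi(z+z';x')$ is a multiple of the nonzero vector $\alpha v(z')-\beta v(z)$. This applies in particular to $x'=x$, and we get the polynomial identities
\begin{gather}
\big(\alpha v(z')-\beta v(z)\big)\wedge v(z+z')=0,\label{line}\\
\phi(z;x')\wedge v(z)=0\quad\text{for all }x'.\label{direction}
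\end{gather}

Fix generic $z,z'$ and replace $z'$ by $sz'$ in \eqref{line}. It follows that
$$v(z+sz')=p(s)\big(s\alpha v(z')-\beta v(z)\big)$$
for a polynomial $p$ of degree $e-1$. The zero set of $v$ has codimension at least two, so a generic line misses it. Thus $p$ has no root, and $v$ is linear. Polarizing \eqref{transverse} now gives
$$\langle\eta(z'),v(z)\rangle=-\langle\eta(z),v(z')\rangle.$$
Hence $v$ vanishes on $\ker\eta$, and $v=S\eta$ for a nonzero linear map $S\colon V^*\to V$.

For $\gamma\in\SL_n$ we have $\phi(\gamma z;\gamma x)=\gamma\phi(z;x)$. Therefore \eqref{direction} implies $\gamma v(z)\wedge v(\gamma z)=0$ for all $z$. Choose $\xi\in V^*$ with $S\xi\neq0$. Then $S\xi$ spans a line in $\ker\xi$ that is preserved by the stabilizer of $\xi$ in $\SL_n$. But this stabilizer acts irreducibly on $\ker\xi$, which has dimension $n-1\geq2$. This is a contradiction.
\end{proof}

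\begin{lemma}\label{factor}
There is a nonzero Lie bivector $\Phi$ with $n$ columns such that
$$\Phi(c_1,\ldots,c_n;x)=\lambda(c_1)\cdots\lambda(c_n)\Psi(x),$$
where $\Psi(x)=\Phi(c_0,\ldots,c_0;x)$.
\end{lemma}

\begin{proof}
Let $F_1,F_2,F_3$ be copies of $F$ in disjoint variables, and put
$$\Phi_0=[F_1,F_2]\wedge F_3,\qquad D=3d+1.$$
The columns of $\Phi_0$ form three groups of size $N$. By the Leibniz rule, the first derivatives of a value of $F$ vanish at the origin if more than $d+1$ columns lie in $Z$. So if $\Phi_0$ is nonzero at the origin, the numbers of columns in $Z$ in the three groups are bounded componentwise by
\begin{equation}\label{types}
(d,d+1,d)\quad\text{or}\quad(d+1,d,d).
\end{equation}
In particular, the depth of $\Phi_0$ is at most $D$.

Take $z,z',x,x'$ from Lemma \ref{triple}, and use $x,x,x'$ as the remaining arguments of $F_1,F_2,F_3$. Let $Q(z_1,z_2,z_3)$ be the value of $\Phi_0$ at the origin when all columns in the $k$-th group equal $c_0+z_k$. By \eqref{derivative}, the part of $Q$ of degree $D$ is
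$$(N-d)B(z_1,z_2;x)\wedge\phi(z_3;x').$$
Thus, for some $a,b$ with $a+b=D$, the coefficient $q$ of $s_1^as_2^b$ in
$$Q(s_1z,\ s_2z',\ -s_1z-s_2z')$$
is nonzero.

Choose $D$ disjoint pairs of columns: $a$ pairs joining the first group to the third, and $b$ pairs joining the second group to the third. This is possible, and leaves at least $n$ columns unpaired, since $N\geq D+n$. Let $\Phi$ be obtained from $\Phi_0$ by alternating these pairs.

We claim that $\Phi$ is nonzero. Substitute $(z,c_0)$ in each pair of the first kind, $(z',c_0)$ in each pair of the second kind, and $c_0$ in all other columns. Let $E_{ij}$ be the value of $\Phi_0$ at the origin with $i$ entries $z$ in the first group, $j$ entries $z'$ in the second, $a-i$ entries $z$ and $b-j$ entries $z'$ in the third, and $c_0$ elsewhere. By the symmetry of $F$, the value of $\Phi$ at the origin is
\begin{equation}\label{value}
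\sum_{i=0}^a\sum_{j=0}^b(-1)^{D-i-j}\binom ai\binom bjE_{ij}.
\end{equation}
On the other hand, writing $(N)_i=N!/(N-i)!$, we have
$$q=\sum_{i=0}^a\sum_{j=0}^b\frac{(N)_i(N)_j(N)_{D-i-j}}{a!\,b!}(-1)^{D-i-j}\binom ai\binom bjE_{ij}.$$
By \eqref{types}, only $(i,j)=(d,d+1)$ and $(i,j)=(d+1,d)$ can contribute. The fraction is the same in both cases. So $q$ is a multiple of \eqref{value}, which proves the claim.

Now suppose that some unpaired column lies in $Z$, and that each paired column is $c_0$ or lies in $Z$. Either some pair is $(c_0,c_0)$, or at least $D+1$ columns lie in $Z$. In both cases $\Phi$ vanishes at the origin. By multilinearity, the value of $\Phi$ at the origin depends on an unpaired column $c$ only through $\lambda(c)(0)$.

Keep $n$ unpaired columns as $c_1,\ldots,c_n$, and include all other variables in $x$. The asserted formula then holds at the origin. Both of its sides commute with translations, so it holds everywhere.
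\end{proof}

The last step is to replace the unknown bivector $\Psi$ by $y\wedge y'$.

\begin{proposition}\label{key}
Let $n\geq3$. There is a Lie bivector $\Xi$ with a column $c$ such that on $S_n$
$$\Xi(c,y,y';x)=\lambda(c)\,h(x)\,y\wedge y'.$$
Here $h$ is a multilinear operation with values in $A$ that is nonzero on $S_n$. It is a polynomial with rational coefficients in the components of its arguments and their derivatives.
\end{proposition}

\begin{proof}
Put $\nu=\binom n2$. Let $\Delta$ be the determinant on $\Lambda^2V$ with respect to the basis $\pd_i\wedge\pd_j$, $i<j$, extended $A$-linearly. Take $\Phi$ and $\Psi$ from Lemma \ref{factor}, and let $\Psi_k=\Psi(x^{(k)})$, $1\leq k\leq\nu$, be copies of $\Psi$ in disjoint variables. The values of $\Psi$ at the origin span a nonzero submodule of the irreducible $\SL_n$-module $\Lambda^2V$. Hence $\Delta(\Psi_1,\ldots,\Psi_\nu)$ is nonzero.

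Take $\nu-1$ batches of $n$ new columns each, and let $g_k$ be the product of the values of $\lambda$ on the $k$-th batch. Set
$$h=g_1\cdots g_{\nu-1}\Delta(\Psi_1,\ldots,\Psi_\nu).$$
Cramer's rule gives
$$\lambda(c)\,h\,y\wedge y'=\sum_{k=1}^\nu\lambda(c)\,\delta_k\Psi_k,$$
where
$$\delta_k=\Delta(g_1\Psi_1,\ldots,g_{k-1}\Psi_{k-1},\ y\wedge y',\ g_k\Psi_{k+1},\ldots,g_{\nu-1}\Psi_\nu).$$
Every argument of the last determinant is a Lie bivector, by Lemma \ref{factor}. So $\delta_k$ is a sum of terms $\Delta(u_1\wedge v_1,\ldots,u_\nu\wedge v_\nu)$ with Lie polynomials $u_i,v_i$.

Such a term is a multilinear $\SL_n$-invariant of $2\nu=n(n-1)$ vectors. By the first fundamental theorem for $\SL_n$ \cite{We}, it is a rational linear combination of products of $n-1$ determinants of size $n$, with each vector used once in each product. Therefore $\lambda(c)\delta_k\Psi_k$ is a rational linear combination of expressions
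$$\lambda(c)\lambda(c_1')\cdots\lambda(c_{n-1}')\Psi_k=\Phi(c,c_1',\ldots,c_{n-1}';x^{(k)}),$$
where the entries of the columns $c_i'$ are multilinear Lie polynomials. Every variable occurs exactly once in each of these expressions, so they are Lie bivectors.
\end{proof}

\section{Main Theorem}\label{main sec}

Until Theorem \ref{modular}, $\kk$ is any field of characteristic $0$. The positive results rest on the following form of the duality between polynomials and invariant differential operators.

\begin{lemma}\label{onto}
Let $P=\bigoplus_{j\geq0}P_j$ be a polynomial ring whose variables have positive integer weights $w_1,\ldots,w_r$. Let $\mm$ be a Lie algebra of operators on $P$ with a basis $D_1,\ldots,D_r$, where $D_i$ lowers the weight by $w_i$. Assume that only constants are annihilated by $\mm$. Then every nonzero homogeneous linear map $T\colon P\to P$ commuting with $\mm$ is surjective.
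\end{lemma}

\begin{proof}
Grade the enveloping algebra $U$ of $\mm$ by giving $D_i$ degree $w_i$. By the Poincar\'e-Birkhoff-Witt theorem, $U$ is a domain and $\dim U_j=\dim P_j$. Put $\langle u,a\rangle=(ua)(0)$. A nonzero homogeneous polynomial can be taken to a nonzero constant by applying suitable $D_i$ in succession. Hence the pairing of $U_j$ with $P_j$ is perfect.

There is thus a homogeneous $u_0\in U$ with $(Ta)(0)=\langle u_0,a\rangle$ for all $a$. Since $T$ commutes with $\mm$,
$$\langle u,Ta\rangle=(Tua)(0)=\langle u_0u,a\rangle.$$
As $T\neq0$, we have $u_0\neq0$. So on each homogeneous component the transpose of $T$ is the injective map $u\mapsto u_0u$.
\end{proof}

\begin{proposition}\label{positive}
Let $L$ be $W_1$, $H_{2n}$, or $K_{2n+1}$, or its formal completion. A multilinear Lie polynomial $f$ is either zero or surjective on $L$.
\end{proposition}

\begin{proof}
We use the usual descriptions by generating functions. The variables $t,p_i,q_i$ have weight $1$, and $\tau$ has weight $2$.
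\begin{enumerate}[label=(\roman*)]
\item $W_1$ is $P=\kk[t]$ with $[a,b]=ab'-a'b$. Let $\mm=\kk\pd_t$.
\item $H_{2n}$ is the quotient by the constants of $P=\kk[p_1,q_1,\ldots,p_n,q_n]$ with the bracket
$$\{a,b\}=\sum_i(\pd_{p_i}a\,\pd_{q_i}b-\pd_{q_i}a\,\pd_{p_i}b).$$
Let $\mm$ be spanned by the $\pd_{p_i}$ and $\pd_{q_i}$.
\item $K_{2n+1}$ is $P=\kk[\tau,p_1,q_1,\ldots,p_n,q_n]$ with
$$[a,b]=(2a-Ea)\pd_\tau b-(2b-Eb)\pd_\tau a+\{a,b\},$$
where $E=\sum_i(p_i\pd_{p_i}+q_i\pd_{q_i})$. Let $\mm$ be spanned by
$$\ad1=2\pd_\tau,\qquad\ad p_i=p_i\pd_\tau+\pd_{q_i},\qquad\ad q_i=q_i\pd_\tau-\pd_{p_i}.$$
\end{enumerate}
In each case the bracket is homogeneous, $\mm$ consists of inner derivations of the Lie algebra $P$, and the hypotheses of Lemma \ref{onto} hold.

Suppose that $f$, of degree $m$, is nonzero on $L$. Then it is nonzero on $P$; in the formal case, truncate the arguments. Choose homogeneous $a_1,\ldots,a_{m-1}\in P$ of least total weight such that
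$$T=f(a_1,\ldots,a_{m-1},\,\cdot\,)\neq0.$$
For $D\in\mm$, minimality gives
$$DT-TD=\sum_if(a_1,\ldots,Da_i,\ldots,a_{m-1},\,\cdot\,)=0.$$
So $T$ is surjective by Lemma \ref{onto}. Being homogeneous, it is also surjective on the completion of $P$. In case (ii), surjectivity of $f$ passes to the quotient.
\end{proof}

We turn to the counterexamples, starting with the obstruction.

\begin{lemma}\label{obstruction}
Let $X$ be a polynomial vector field of the form \eqref{form} over a field of characteristic not $2$. Assume that $X(0)=0$, and let $J$ be the Jacobian matrix of $X$ at the origin. Then $\det J=0$ or $\tr J^3=0$.
\end{lemma}

\begin{proof}
Skew-symmetry of $\Pi$ gives $\sum_jX^j\pd_jg=0$. Differentiating this at the origin shows that the row vector $dg(0)$ annihilates $J$. So $\det J=0$ if $dg(0)\neq0$.

If $dg(0)=0$, then $J=SH$, where $S=\Pi(0)^\intercal$ is skew-symmetric and $H$ is the Hessian of $g$ at the origin. Transposing gives $\tr(SH)^3=-\tr(HS)^3=-\tr(SH)^3$.
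\end{proof}

For $W_n$ we need Razmyslov's theorem on recovering the algebra of functions from the Lie algebra of vector fields. We use it over $\Q$, in the following form.

\begin{theorem}[Razmyslov \cite{Ra}; see also {\cite[Chapter 6]{Ra2}}]\label{razmyslov}
For every $n$ there is a multilinear associative polynomial $R$ such that, for all $w_1,\ldots,w_s\in W_n$, the operator $R(\ad w_1,\ldots,\ad w_s)$ on $W_n$ is multiplication by a function $g(w_1,\ldots,w_s)\in A$, and these functions are not all constant.
\end{theorem}

\begin{proposition}\label{negative}
Let $L$ be $W_n$ with $n\geq2$, or $S_n$ with $n\geq3$. There is a multilinear Lie polynomial $f$ with rational coefficients that is nonzero on $L$ and is given on $L$ by formula \eqref{form}. Here $g$ and $\Pi$ are multilinear in two complementary sets of variables. They are polynomials with rational coefficients in the components of the arguments and their derivatives.
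\end{proposition}

\begin{proof}
Let $L=W_n$. By Theorem \ref{razmyslov}, the Lie polynomial
$$G(y)=R(\ad w_1,\ldots,\ad w_s)y$$
equals $gy$ on $L$. Hence
\begin{align*}
f&=[y_1,G(y_2)]-[y_2,G(y_1)]-2G([y_1,y_2])\\
&=y_1(g)y_2-y_2(g)y_1.
\end{align*}
This is \eqref{form} with $\Pi^{lj}=y_1^ly_2^j-y_2^ly_1^j$. It is nonzero if we take $\pd_ig\neq0$, $y_1=\pd_i$, and $y_2=\pd_j$ with $j\neq i$.

Let $L=S_n$. Take $\Xi$ and $h$ from Proposition \ref{key}, and form the Lie bivector
$$\Omega=\Xi(y_1\cdot c,y_2,y_3;x)+\Xi(y_2\cdot c,y_3,y_1;x)+\Xi(y_3\cdot c,y_1,y_2;x).$$
Write it as $\sum_ku_k\wedge v_k$, and define
$$f=\sum_k[u_k,v_k].$$
We use the components $(u\wedge v)^{ij}=u^iv^j-u^jv^i$. For divergence-free $u,v$ we have $[u,v]^j=\sum_i\pd_i(u\wedge v)^{ij}$, and therefore $f^j=\sum_i\pd_i\Omega^{ij}$.

Put $g=\lambda(c)$, and let $\Theta^{lij}$ be $h(x)$ times the $3\times3$ determinant formed by the components $l,i,j$ of $y_1,y_2,y_3$. By \eqref{lambda},
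$$\Omega^{ij}=\sum_l\Theta^{lij}\pd_lg.$$
Since $\Theta$ is alternating in its indices, the second derivatives of $g$ cancel in $\sum_i\pd_i\Omega^{ij}$. Thus
$$f^j=\sum_l\Pi^{lj}\pd_lg,\qquad\Pi^{lj}=\sum_i\pd_i\Theta^{lij}=-\Pi^{jl}.$$

To see that $f$ is nonzero, use a translation to find $x$ with $h(x)(0)\neq0$, and take
$$c=(t_1\pd_1-t_2\pd_2)\wedge\pd_2\wedge\cdots\wedge\pd_n,\qquad(y_1,y_2,y_3)=(\pd_1,\pd_2,t_2\pd_3).$$
Then $g=t_1$ and $f^3=\pd_2(t_2h(x))$, which does not vanish at the origin.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Part (a) is Proposition \ref{positive}. For (b), take $f$ from Proposition \ref{negative} and set
\begin{equation}\label{target}
X_0=\begin{cases}
t_1\pd_1+\cdots+t_n\pd_n,&L=W_n,\\
t_1\pd_1+\cdots+t_{n-1}\pd_{n-1}-(n-1)t_n\pd_n,&L=S_n.
\end{cases}
\end{equation}
The Jacobian matrix $J$ of $X_0$ is invertible, and $\tr J^3$ equals $n$ or $-n(n-1)(n-2)$, respectively. By Lemma \ref{obstruction}, no value of $f$ has the same constant and linear terms as $X_0$. However, $f(L)$ spans a nonzero ideal of the simple algebra $L$, so $X_0$ is a linear combination of values. Hence $f(L)$ is not a vector space.

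The constant and linear terms of a value at formal arguments are unchanged when the arguments are truncated in a sufficiently high degree. So $X_0$ is not a value on the formal algebra either, and the same conclusion follows.
\end{proof}

The next result shows that counterexamples cannot have small degree.

\begin{theorem}\label{low}
Let $f$ be a nonzero multilinear element of degree $m\geq2$ of the free Lie algebra. Then $f$ is surjective on $W_n$ for $n\geq m-1$, and on $S_n$ for $n\geq m$.
\end{theorem}

\begin{proof}
Put $k=m-1$. We can write $f=R(\ad x_1,\ldots,\ad x_k)x_m$ with a nonzero multilinear associative polynomial $R$. After relabeling, the monomial $x_1\cdots x_k$ occurs in $R$. Let $n\geq k$, and consider the space of triangular fields
$$\mathfrak u=\bigoplus_{j=1}^k\kk[t_1,\ldots,t_{j-1}]\pd_j.$$
Its elements are divergence-free, and it is stable under all $\ad\pd_i$.

Let fields act on $A$ as derivations. The operator
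$$R(\pd_1,t_1\pd_2,\ldots,t_{k-1}\pd_k)$$
sends $t_k$ to the coefficient of $x_1\cdots x_k$ in $R$, so it is nonzero. Choose homogeneous $a_1,\ldots,a_k\in\mathfrak u$ of least total degree such that $p=R(a_1,\ldots,a_k)$ is nonzero on $A$. As in Proposition \ref{positive}, $p$ commutes with all $\pd_i$. It is therefore a polynomial in $\pd_1,\ldots,\pd_k$ with constant coefficients, and it is surjective by Lemma \ref{onto}.

Let $T=f(a_1,\ldots,a_k,\,\cdot\,)$ and $M_j=\bigoplus_{l\geq j}A\pd_l$. For $a\in\mathfrak u$ and $b\in A$ we have $[a,b\pd_j]\equiv a(b)\pd_j$ modulo $M_{j+1}$. Thus $T$ preserves each $M_j$ and acts as $p$ on $M_j/M_{j+1}$. It follows that $T$ is surjective on $W_n$.

Now let $n>k$ and $Y\in S_n$. Choose $X\in W_n$ with $TX=Y$. Since $\dv[a,X]=a(\dv X)$ for $a\in\mathfrak u$, we have $p(\dv X)=\dv Y=0$. Let $b$ be the antiderivative of $\dv X$ with respect to $t_n$ that vanishes at $t_n=0$. As $p$ does not involve $\pd_n$, we get $p(b)=0$, and hence $T(b\pd_n)=0$. So $X-b\pd_n$ lies in $S_n$ and is mapped to $Y$.
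\end{proof}

We conclude with the finite-dimensional algebras. In characteristic $p>3$, let $W(n;\underline1)$ be the derivation algebra of $A/(t_1^p,\ldots,t_n^p)$. For $n\geq3$, let $S(n;\underline1)^{(1)}$ be its subalgebra spanned by the fields
$$D_{ij}(t^\alpha)=\pd_j(t^\alpha)\pd_i-\pd_i(t^\alpha)\pd_j.$$
Both algebras are simple \cite{St}.

\begin{theorem}\label{modular}
Fix $n\geq2$. Over every field of sufficiently large characteristic $p$, depending on $n$, some multilinear Lie polynomial has an image in $W(n;\underline1)$ that is not a vector space. If $n\geq3$, the same holds for $S(n;\underline1)^{(1)}$.
\end{theorem}

\begin{proof}
Take $f$, $g$, and $\Pi$ from Proposition \ref{negative}. Over $\Q$, the algebra $W_n$ is spanned by the fields $t^\alpha\pd_i$, and $S_n$ by the fields $D_{ij}(t^\alpha)$. So $f$ is nonzero at the origin on some tuple of these fields. Let $p>\max(n,3)$ be so large that it divides no denominator in $f,g,\Pi$, and that this value at the origin stays nonzero modulo $p$.

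Then $f$ is nonzero on the finite-dimensional algebra, and its values span that algebra by simplicity. Formula \eqref{form} holds modulo $p$ on all tuples of the spanning fields. By multilinearity, it holds on their linear combinations over $\kk$. Reduction modulo $(t_1^p,\ldots,t_n^p)$ does not change constant or linear terms. Hence Lemma \ref{obstruction} shows that the field \eqref{target}, which belongs to the algebra, is not a value of $f$.
\end{proof}

\end{document}
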